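\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\RRt}{\mathbb{R}^{n+1}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp global approximation theorems for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
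Let $L$ be a parabolic operator with variable coefficients on $\RRt$.
We give two conditions on a closed set $\Om$, involving only a dense
set of its time slices, under which solutions of $Lv=0$ near $\Om$ can
be approximated on $\Om$ by global solutions in a H\"older norm. If
$\Om$ has smooth boundary, the conditions are also necessary, for
every $L$. For compact sets this weakens the hypothesis of a theorem
of Enciso, Garc\'ia-Ferrero and Peralta-Salas. For unbounded sets it
shows that their statement needs a condition at infinity, and
identifies that condition. On a large class of unbounded sets we make
the error decay at any prescribed rate. We also extend approximation
with decay from the heat equation to operators with variable
coefficients, with the initial datum supported in any prescribed ball,
and apply this to the movement of local hot spots.
\end{abstract}
\maketitle

\section{Introduction}

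Runge's theorem was extended to elliptic equations by Lax~\cite{Lax},
Malgrange~\cite{Mal} and Browder~\cite{Browder}: local solutions on a
compact set with connected complement are limits of global ones. On
unbounded closed sets the problem is more delicate. For holomorphic
functions, Arakelyan's theorem requires the complement to be locally
connected at infinity as well, and approximation with a prescribed
rate, which goes back to Carleman, involves the further ``long
islands'' condition of Gauthier and Nersesyan. See~\cite{Gaier} for
these results and~\cite{Gardiner} for their harmonic counterparts.

For parabolic equations it is the topology of the time slices that
matters. This was shown for the heat equation on open sets by
Jones~\cite{Jones}; see also~\cite{Diaz,GT}. General second-order
operators and closed sets were treated by Enciso, Garc\'ia-Ferrero and
Peralta-Salas~\cite{EGP}, whose work is our starting point. Since
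then, Shlapunov and Vilkov~\cite{SV} have characterized Runge pairs of
open sets with Lipschitz slices for parabolic systems, and operators
with constant coefficients have been studied
in~\cite{Kalmes,DK,CK1,CK2}. In particular, Cia\'s and
Kalmes~\cite[Theorem~B]{CK1} consider Whitney jets on closed sets.
They show that the absence of holes in every slice is sufficient for
approximation, and that it is necessary if the boundary is $C^1$ and
has no horizontal tangent hyperplane, a hypothesis that excludes
compact domains. These later results concern convergence on bounded
sets.

In this paper we determine when approximation is possible on the whole
of a closed set. We work with the class of operators of~\cite{EGP},
\[
Lu:=-\pd_tu+\sum_{i,j=1}^na_{ij}(x,t)\,\pd_i\pd_ju
+\sum_{i=1}^nb_i(x,t)\,\pd_iu+c(x,t)\,u\,,\qquad x\in\Rn,\ n\geq2\,.
\]
The matrix $(a_{ij})$ is symmetric and uniformly positive definite,
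and the coefficients of $L$ and of its formal adjoint $L^*$ belong to
$C^{r,r/2}(\RRt)$ for some non-integer $r>2$. The parabolic H\"older
norm of order $r+2$ on a set $E$ is written $\|\cdot\|_{r+2,E}$ (see
Section~\ref{S.prelim}), and
\[
\la:=\max\{0,\sup c\}\,.
\]

\subsection*{Uniform approximation on closed sets}

For $S\subset\RRt$ we put $S^\cc:=\RRt\setminus S$ and
$S(t):=\{x:(x,t)\in S\}$. We write $B_R$ for the open ball of radius
$R$ about the origin of $\Rn$, and set $Q_R:=\ov B_R\times[-R,R]$ for
$R>0$ and $Q_0:=\emptyset$. A \emph{solution on} a closed set is a
solution of $Lv=0$ in some neighborhood of it, and a \emph{global
solution} is a solution on $\RRt$. Our conditions on a closed set
$\Om\subset\RRt$ are the following.
\begin{itemize}
\item[(A1)] For a dense set of times $t$, the set $\Om^\cc(t)$ has no
bounded connected components.
\item[(A2)] For each $R>0$ there is $R'>R$ such that, for a dense set
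of times $t\in[-R,R]$, all the bounded components of
$\Om^\cc(t)\setminus\ov B_R$ are contained in $B_{R'}$.
\end{itemize}
Condition (A2) is Arakelyan's condition for the slices, with a bound
that is locally uniform in time. Every compact set satisfies it.

\begin{theorem}\label{T.unif}
Let $\Om\subset\RRt$ be a closed set satisfying {\rm(A1)}
and~{\rm(A2)}. For every solution $v$ on $\Om$ and every $\de>0$ there
is a global solution $u$ such that
\[
\|e^{-\la t}(u-v)\|_{r+2,\Om}<\de\,.
\]
In particular, if $c\leq0$ or if $t$ is bounded above on $\Om$, one
can achieve $\|u-v\|_{r+2,\Om}<\de$.
\end{theorem}

For compact sets this is strictly stronger than
\cite[Theorem~1.1]{EGP}, where holes are forbidden at all times. For
instance, it applies to $(\ov B_2\setminus B_1)\times C$ when $C$ is a
Cantor set, even one of positive measure. It also applies, for $n=2$,
to a solid torus of revolution tilted so that $\{t=0\}$ is a bitangent
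plane, whose slice at $t=0$ encloses a hole.

The hypotheses of Theorem~\ref{T.unif} are sharp. Call $\Om$ an
\emph{approximation set} for $L$ if for every solution $v$ on $\Om$ and
every $\de>0$ there is a global solution $u$ with
$\sup_\Om e^{-\la t}|u-v|<\de$. Call $\Om$ \emph{regular} if, for a
dense set of times $t$, the slice $\Om(t)$ is the closure of the open
set $(\inte\Om)(t)$, and near each of its boundary points this open
set is the region on one side of a continuous graph. By Sard's
theorem, every closed domain with smooth boundary, bounded or not, is
regular.

\begin{theorem}\label{T.sharp}
Let $\Om\subset\RRt$ be closed and let $L$ be any operator as above.
\begin{enumerate}
\item If $\Om$ is regular, it is an approximation set for $L$ if and
only if it satisfies {\rm(A1)} and {\rm(A2)}. If it is regular and
{\rm(A2)} fails, there are a solution $v$ on $\Om$ and $T>0$ such that
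$u-v$ is unbounded on $\Om\cap\{|t|\leq T\}$ for every global
solution~$u$.
\item Without any regularity assumption, every neighborhood of $\Om$
contains a closed neighborhood of $\Om$ that is an approximation set
for $L$ if and only if {\rm(A1)} and {\rm(A2)} hold with ``a dense set
of times'' replaced by ``all times''.
\end{enumerate}
\end{theorem}

Thus, for regular sets, the approximation property depends neither on
the operator nor on whether the error is measured in $C^0$ or in the
H\"older norm. Condition (A2) can fail for very simple sets.

\begin{corollary}\label{C.quadric}
Let $\Om:=\{x_1^2+\dots+x_{n-1}^2+tx_n\geq1\}$. Each slice
$\Om^\cc(t)$ is convex and unbounded. Nevertheless, for every $L$ there
is a solution $v$ on $\Om$ such that $u-v$ is unbounded on $\Om$ for
all global solutions~$u$.
\end{corollary}

Consequently, the statement of \cite[Theorem~1.1]{EGP}, which has no
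condition at infinity, does not hold for all unbounded sets, even for
the heat equation. (We use the numbering of the arXiv version.) Its
proof moves distant poles to infinity while avoiding both $\Om$ and a
large compact set, and (A2) is what makes this possible. A second
correction is needed when $c$ takes positive values:
Appendix~\ref{S.app} shows that the factor $e^{-\la t}$ in
Theorem~\ref{T.unif} cannot be omitted in general. The applications
in~\cite{EGP} rest on approximation results that are special cases of
the theorems proved here, so these corrections do not affect them.

\subsection*{Approximation with a prescribed rate}

The error can be made to decay as fast as one wishes under a slicewise
version of the long islands condition:
\begin{itemize}
\item[(A3)] For each $R>0$ there is $R'>R$ such that, for all
$|t|\leq R$, every connected component of $\Om(t)$ that meets
$\ov B_R$ is contained in $B_{R'}$.
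\end{itemize}

\begin{theorem}\label{T.rate}
Let $\Om\subset\RRt$ be a closed set satisfying {\rm(A1)}
and~{\rm(A3)}. For every solution $v$ on $\Om$ and every sequence of
positive numbers $\{\de_k\}_{k\geq0}$ there is a global solution $u$
such that
\[
\|u-v\|_{r+2,\Om\setminus Q_k}<\de_k\qquad\text{for all }k\geq0\,.
\]
\end{theorem}

No sign condition on $c$ is needed here. This was known for locally
finite unions of disjoint compact sets~\cite[Lemma~5.1]{EGP}.
Theorem~\ref{T.rate} also covers connected sets, such as
$\ov B_1\times\RR$ or a tube around the graph of a curve
$\RR\to\Rn$. This is a parabolic phenomenon, since a harmonic function
that decays fast enough along a solid cylinder must vanish.

\subsection*{Approximation with decay and local hot spots}

For the heat equation, \cite[Theorem~1.2]{EGP} states that a solution
on a compact set whose slices have no holes can be approximated by
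$e^{t\Delta}u_0$ with $u_0\in C^\infty_c(\Rn)$. A version on hyperbolic
space is given in~\cite{EGRP}. We allow variable, time-dependent
coefficients and prescribe the support of $u_0$. Let $E_0>0$ be the
constant of Theorem~\ref{T.BU} below, which depends only on $n$ and on
the ellipticity bounds. We assume that, for some $\ell_0>0$,
\begin{equation}\label{flat}
|\nabla_xa_{ij}(x,t)|\leq E_0/|x|\qquad\text{whenever }
x_1\geq\ell_0,\ t\geq0\,.
\end{equation}
This restricts neither the lower-order terms nor the coefficients
outside one half-space.

\begin{theorem}\label{T.decay}
Assume \eqref{flat}. Let $\Om\subset\Rn\times(0,\infty)$ be a compact
set satisfying {\rm(A1)}, and let $B\subset\Rn$ be any ball. For every
solution $v$ on $\Om$ and every $\de>0$ there is $u_0\in C_c^\infty(B)$
such that the solution $u$ of the Cauchy problem
\[
Lu=0\quad\text{for }t>0\,,\qquad u(\cdot,0)=u_0
\]
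that is bounded on bounded time intervals satisfies
$\|u-v\|_{r+2,\Om}<\de$.
\end{theorem}

By \eqref{gauss} below, this solution has Gaussian decay in space. A
\emph{local hot spot} at time $t$ is a local maximum of $u(\cdot,t)$.
Combined with the construction used for~\cite[Theorem~1.3]{EGP},
Theorem~\ref{T.decay} shows that hot spots can be steered from an
arbitrarily small and distant region.

\begin{corollary}\label{C.hot}
Assume \eqref{flat}. Let $\gamma:[T_1,T_2]\to\Rn$ be continuous, with
$T_1>0$, let $B$ be a ball and let $\de>0$. There is
$u_0\in C^\infty_c(B)$ such that, at every time $t\in[T_1,T_2]$, the
solution of the Cauchy problem has a local hot spot at distance less
than $\de$ from $\gamma(t)$.
\end{corollary}

We do not characterize the irregular sets that are themselves
approximation sets, and we do not claim that (A3) or \eqref{flat} is
necessary.

The sweeping of poles by duality comes from~\cite{Browder,EGP}, and
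the use of density together with continuity of adjoint solutions also
appears in~\cite{CK1}. The main additional tool is null
controllability, which lets us switch a solution off in time without
leaving the space of local solutions. It plays the role that a
fundamental solution supported in a strip~\cite{Jones2} plays for the
heat equation. Theorem~\ref{T.decay} rests on the duality, familiar in
control theory, between approximation and backward uniqueness.

Section~\ref{S.prelim} collects the results we quote, and
Section~\ref{S.lemmas} contains the technical lemmas.
Theorems~\ref{T.unif}, \ref{T.sharp}, \ref{T.rate} and~\ref{T.decay}
are proved in Sections~\ref{S.unif}--\ref{S.decay}, in this order,
together with their corollaries. The Appendix deals with the
exponential weight.

\section{Fundamental solutions, uniqueness and controllability}
\label{S.prelim}

We abbreviate the parabolic H\"older space $C^{r,r/2}$ of~\cite{LSU}
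to $\cC^r$, and use a subscript $c$ for compact support. Solutions of
$Lw=0$ or $L^*w=0$ are of class $\cC^{r+2}_{\rm loc}$. If $w$ is
defined near $E\subset\RRt$ and $\sigma:=r-\lfloor r\rfloor$, we set
\[
\|w\|_{r+2,E}:=\sum_{|\alpha|+2i\leq\lfloor r\rfloor+2}
\Big(\sup_E|D_x^\alpha\pd_t^iw|+[D_x^\alpha\pd_t^iw]_{\sigma,E}\Big)\,,
\]
where $[\,\cdot\,]_{\sigma,E}$ is the H\"older seminorm on $E$ for the
distance $|x-y|+|t-s|^{1/2}$. This dominates the norm used
in~\cite{EGP}, and it satisfies
\begin{equation}\label{prod}
\|w_1w_2\|_{r+2,E}\leq C\|w_1\|_{r+2,E}\|w_2\|_{r+2,E}\,.
\end{equation}
If $Lw=0$ in the $\rho$-neighborhood $E_\rho$ of $E$, the interior
Schauder estimates give
\begin{equation}\label{schauder}
\|w\|_{r+2,E}\leq C_\rho\sup_{E_\rho}|w|\,.
\end{equation}

We write $z=(x,t)$ and $\zeta=(y,s)$. The fundamental solution
$K(z;\zeta)$ of $L$ has the following standard
properties~\cite[Chapters 1 and 2]{Friedman}. Off the diagonal it is
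continuous, and it solves $LK=0$ in $z$ and $L^*K=0$ in $\zeta$. It
vanishes for $t\leq s$, and
\begin{equation}\label{gauss}
0<K(z;\zeta)\leq C_T(t-s)^{-n/2}e^{-\frac{|x-y|^2}{C_T(t-s)}}
\qquad\text{for }0<t-s\leq T\,.
\end{equation}
For a compactly supported measure or function $\nu$, put
$\cK\nu(z):=\int K(z;\zeta)\,d\nu(\zeta)$. If $f\in\cC^r_c$, then
$\cK f\in\cC^{r+2}_{\rm loc}$ and $L\cK f=-f$. If
$\Phi\in\cC^{r+2}_c$, then
\begin{equation}\label{repr}
\Phi=-\cK L\Phi\,,\qquad
\Phi(\zeta)=-\int K(z;\zeta)\,L^*\Phi(z)\,dz\,.
\end{equation}

We shall use three deeper results. Our assumptions imply that the
$a_{ij}$ are Lipschitz in $(x,t)$ and $C^2$ in $x$, and that the $b_i$
are $C^1$ in $x$, which is enough for all of them. The first is unique
continuation within a time slice.

\begin{theorem}[\cite{AV,EFV}]\label{T.UC}
Let $D\subset\Rn$ be open and connected, and let $w$ solve $Lw=0$ or
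$L^*w=0$ in a neighborhood of $D\times\{s\}$. If $w(\cdot,s)$ vanishes
on a nonempty open subset of $D$, then it vanishes on $D$.
\end{theorem}

The second is the null controllability theorem of Fursikov and
Imanuvilov.

\begin{theorem}[{\cite[Chapter I]{FI}}]\label{T.NC}
Let $B$ be a ball, $\omega\subset B$ a nonempty open set and
$t_0<t_1$. For each $q_0\in L^2(B)$ there is
$h\in L^2(B\times(t_0,t_1))$, vanishing for $x\notin\omega$ and with
$\|h\|_{L^2}\leq C\|q_0\|_{L^2}$, such that the solution of
\[
Lq=h\,,\qquad q|_{\pd B}=0\,,\qquad q(\cdot,t_0)=q_0
\]
satisfies $q(\cdot,t_1)=0$. The same holds for $L^*$ with time
reversed.
\end{theorem}

The third is backward uniqueness in a half-space without boundary
conditions. It is due to Escauriaza, Seregin and
\v Sver\'ak~\cite{ESS} when $a_{ij}=\de_{ij}$, and to Wu and Zhang in
general.

\begin{theorem}[\cite{WZ}]\label{T.BU}
There is $E_0>0$, depending only on $n$ and on the upper and lower
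bounds for $(a_{ij})$, with the following property. Let
$H=\{x_1>\ell\}$ with $\ell\geq0$, and suppose that
$|\nabla_xa_{ij}|\leq E_0/|x|$ in $H\times[0,T]$. If $F$ is a bounded
solution of $L^*F=0$ on $\ov H\times[0,T]$ and $F(\cdot,0)=0$ in $H$,
then $F=0$ in $H\times[0,T]$.
\end{theorem}

The statement reduces to the case $\ell=0$, $T=1$ by a translation and
a parabolic rescaling, since $|x-\ell e_1|\leq|x|$ in $H$.

\section{Some lemmas on moving sources and switching off solutions}
\label{S.lemmas}

The first lemma is the duality argument behind the sweeping of poles.
The maximum principle makes the estimate global in space and time.

\begin{lemma}\label{L.dual}
Assume $c\leq0$. Let $N\subset\RRt$ be bounded and open, and let $E$
be a closed set disjoint from $\ov N$. Let $\nu$ be a finite signed
measure with compact support in $N$, and $\cM$ a linear space of such
measures. Suppose that every solution of $L^*F=0$ in $N$ that is
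annihilated by $\cM$ is also annihilated by $\nu$. Then for each
$\ep>0$ there is $\nu'\in\cM$ with
$\|\cK\nu-\cK\nu'\|_{r+2,E}<\ep$.
\end{lemma}

\begin{proof}
Let $\mu$ be a finite measure on $\pd N$ that annihilates $\cK\nu'$
for all $\nu'\in\cM$. The function
$F(\zeta):=\int K(z;\zeta)\,d\mu(z)$ solves $L^*F=0$ in $N$, and by
Fubini's theorem it is annihilated by $\cM$. Hence
$\int\cK\nu\,d\mu=\int F\,d\nu=0$. By the Hahn--Banach theorem, we can
choose $\nu'\in\cM$ so that $w:=\cK\nu-\cK\nu'$ is as small as we wish
on $\pd N$.

The function $w$ is a solution on $N^\cc$. It vanishes for very
negative $t$, and by \eqref{gauss} it tends to zero as $|x|\to\infty$,
uniformly on bounded time intervals. Since $c\leq0$, the weak maximum
principle gives $\sup_{N^\cc}|w|\leq\max_{\pd N}|w|$. As
$\dist(E,N)>0$, the lemma follows from \eqref{schauder}.
\end{proof}

Given a closed set $\Om$ and an integer $m\geq0$, let $G_m$ be the set
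of points $(y,s)$ such that $y$ lies in an unbounded component of
$(\Om\cup Q_m)^\cc(s)$. A sequence $0=R_0<R_1<\cdots$ with $R_m\geq m$
will be called \emph{admissible} for $\Om$ if, for every $m\geq0$, the
open set
\[
O_m:=\Om^\cc\setminus Q_{R_m}
\]
is contained in the closure of $G_m$.

\begin{lemma}\label{L.adm}
If $\Om$ satisfies {\rm(A1)} and {\rm(A2)}, it has an admissible
sequence. If these conditions hold for all times, the sequence can be
chosen so that $O_m\subset G_m$ for all $m$.
\end{lemma}

\begin{proof}
For $m\geq1$, let $R_m>R_{m-1}$ be at least the number $R'$ that (A2)
assigns to $R=m$. Take $(y,s)\in O_m$. If $m=0$ or $|s|>m$, then (A1)
provides times $s'$ arbitrarily close to $s$ with $(y,s')\in G_m$.
Otherwise $|s|\leq m$, so $|y|>R_m$, and (A2) provides such times in
$[-m,m]$. If the conditions hold for all times, we can take $s'=s$.
\end{proof}

The next lemma replaces a source in $O_m$ by a source in $O_{m+1}$,
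with little effect on $\Om\cup Q_m$.

\begin{lemma}\label{L.step}
Assume $c\leq0$ and let $\{R_m\}$ be admissible for $\Om$. For every
$f\in\cC^r_c(O_m)$ and $\ep>0$ there is
$g\in\cC^{r+2}_{\rm loc}(\RRt)$ such that
\[
\|g\|_{r+2,\Om\cup Q_m}<\ep\,,\qquad f-Lg\in C^\infty_c(O_{m+1})\,.
\]
\end{lemma}

\begin{proof}
Put $E:=\Om\cup Q_m$ and take a bounded open set $N\supset\supp f$
with $\ov N\subset O_m$. Since $G_m\cap N$ is dense in $N$, a
continuous function on $N$ that vanishes on it is identically zero.
Lemma~\ref{L.dual}, applied to the span of the Dirac masses at the
points of $G_m\cap N$, therefore yields finitely many points
$\zeta_j\in G_m$ and constants $c_j$ with
\[
\Big\|\cK f-\sum_jc_jK(\cdot\,;\zeta_j)\Big\|_{r+2,E}<\frac\ep2\,.
\]

Consider one of these points, $\zeta_j=(y,s)$. There is a path in
$E^\cc(s)$ from $y$ to a point outside $\ov B_{R_{m+1}}$. Since the
path is compact, it has a bounded connected open neighborhood $D$ such
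that $\ov D\times\ov I\subset E^\cc$ for some bounded open interval
$I\ni s$. Choose a ball $B\subset D\setminus\ov B_{R_{m+1}}$. By
Theorem~\ref{T.UC}, a solution of $L^*F=0$ in $D\times I$ that
vanishes on $B\times I$ also vanishes at $\zeta_j$. By
Lemma~\ref{L.dual}, $K(\cdot\,;\zeta_j)$ can then be approximated in
the norm $\|\cdot\|_{r+2,E}$ by $\cK f_j$ with
$f_j\in C^\infty_c(B\times I)$. Note that $B\times I\subset O_{m+1}$.

Setting $f':=\sum_jc_jf_j$, we can thus arrange that
$g:=\cK(f'-f)$ satisfies $\|g\|_{r+2,E}<\ep$. Finally, $f-Lg=f'$.
\end{proof}

The last lemma switches a solution off in time. It holds for any sign
of $c$.

\begin{lemma}\label{L.off}
Let $B$ be a ball, let $I$ be a bounded open interval divided into
three equal parts, and let $w$ be a bounded solution of $Lw=0$ in
$\Rn\times I$. There is a solution $\widetilde w$ in $B\times I$ that
equals $w$ on the first third of $I$, vanishes on the last third, and
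satisfies $\sup|\widetilde w|\leq C\sup|w|$, with $C$ independent of
$w$. The same is true with the two outer thirds interchanged, and with
$L^*$ in place of~$L$.
\end{lemma}

\begin{proof}
Let $B\subset B_\rho$ and take $\tau_1<\tau_2<\tau_3$ in the middle
third. Let $\theta(t)$ be a smooth function equal to $1$ for
$t\leq\tau_1$ and to $0$ for $t\geq\tau_2$. We define a function $q$
on $B_{\rho+2}\times I$, with zero lateral values, as follows. For
$t\leq\tau_1$ it is zero. On $(\tau_1,\tau_2)$ it solves
$Lq=\theta'w$. On $(\tau_2,\tau_3)$ it is the solution of
Theorem~\ref{T.NC} with initial datum $q(\cdot,\tau_2)$ and
$\omega=B_{\rho+2}\setminus\ov B_{\rho+1}$. For $t\geq\tau_3$ it is
zero again.

Then $q$ is continuous in time with values in $L^2(B_{\rho+2})$, and
the energy estimate gives $\|q\|_{L^2}\leq C\sup|w|$. Since
$L(\theta w)=-\theta'w$, the function $\widetilde w:=\theta w+q$ is a
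weak solution of $L\widetilde w=0$ in $B_{\rho+1}\times I$. By
interior regularity it is a classical solution, bounded by $C\sup|w|$
on $B\times[\tau_1,\tau_3]$, so it has the required properties. To
interchange the outer thirds, take $w-\widetilde w$. For $L^*$,
reverse time.
\end{proof}

\section{Proof of Theorem~\ref{T.unif}}\label{S.unif}

A function $w$ solves $Lw=0$ if and only if $e^{-\la t}w$ is
annihilated by $L-\la$, whose zeroth-order coefficient is nonpositive.
Hence we may assume $c\leq0$ and $\la=0$. The last assertion of the
theorem follows from the first and from \eqref{prod}.

Fix an admissible sequence. Let $\chi$ be a smooth function that
equals $1$ near $\Om$ and is supported in the open set where $v$ is a
solution, and put $\widetilde v:=\chi v$. Then $L\widetilde v$ belongs
to $\cC^r_{\rm loc}$ and vanishes near $\Om$. A partition of unity
subordinate to the sets $(\inte Q_{R_{m+2}})\setminus Q_{R_m}$ gives a
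locally finite decomposition
\[
L\widetilde v=\sum_{m\geq0}f_m\,,\qquad f_m\in\cC^r_c(O_m)\,.
\]

We define functions $h_m\in\cC^r_c(O_m)$ and $g_m$ inductively,
starting from $h_0:=f_0$. Given $h_m$, Lemma~\ref{L.step} provides
$g_m$ with
\begin{equation}\label{gm}
\|g_m\|_{r+2,\Om\cup Q_m}<2^{-m-2}\de\,,\qquad
h_m-Lg_m\in\cC^r_c(O_{m+1})\,,
\end{equation}
and we set $h_{m+1}:=f_{m+1}+h_m-Lg_m$. By induction,
\begin{equation}\label{tele}
L\Big(\widetilde v-\sum_{k=0}^mg_k\Big)=h_{m+1}+\sum_{k\geq m+2}f_k\,,
\end{equation}
and the right-hand side vanishes on $Q_{R_{m+1}}$. By \eqref{gm}, the
series $\sum g_m$ converges on compact sets together with the
derivatives that appear in $L$. Hence
\[
u:=\widetilde v-\sum_{m\geq0}g_m
\]
is a global solution, by \eqref{tele}. As $\widetilde v=v$ near $\Om$,
we conclude that
$\|u-v\|_{r+2,\Om}\leq\sum_m\|g_m\|_{r+2,\Om}<\de$. \qed

\section{Proof of Theorem~\ref{T.sharp}}\label{S.sharp}

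The obstructions to approximation come from test functions that detect
a hole in a single slice, using only a thin shell around it.

\begin{lemma}\label{L.test}
Let $D\subset\Rn$ be bounded and open, let $y\in D$ and $s\in\RR$, and
let $U\subset\RRt$ be an open set containing $\pd D\times\{s\}$. There
is $\Phi\in\cC^{r+2}_c(\RRt)$ with $\Phi(y,s)\neq0$ and
$\supp L^*\Phi\subset U$.
\end{lemma}

\begin{proof}
The set $\{y\}\cup(\ov D\setminus U(s))$ is a compact subset of $D$.
Take $\psi\in C^\infty_c(D)$ equal to $1$ near it. For some
$\eta\in(0,1)$ we have
$\supp\nabla\psi\times[s-\eta,s+\eta]\subset U$. The function
$F_0:=K(y,s+2;\cdot)$ is a positive bounded solution of $L^*F_0=0$ in
$\Rn\times(s-1,s+1)$. Let $B\supset\ov D$ be a ball. Applying
Lemma~\ref{L.off} on the intervals $(s-\eta,s)$ and $(s,s+\eta)$, we
obtain a solution of $L^*F=0$ in $B\times\RR$ that equals $F_0$ for
$|t-s|<\eta/3$ and vanishes for $|t-s|>2\eta/3$. Then $\Phi:=\psi F$
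has the required properties.
\end{proof}

\begin{lemma}\label{L.obs}
Let $\Om\subset\RRt$ be closed.
\begin{enumerate}
\item Suppose that $\pd D\times\{s\}\subset\inte\Om$ for a bounded
open set $D$ that contains a point $y\notin\Om(s)$. Then $\Om$ is not
an approximation set.
\item Suppose that there are $R>0$, times $|s_j|\leq R$, bounded open
sets $D_j$ and points $y_j\in D_j\setminus\Om(s_j)$ such that
$|y_j|\to\infty$ and
$\pd D_j\times\{s_j\}\subset\inte(\Om\cup Q_{R+1})$. Then there is a
solution $v$ on $\Om$ such that $u-v$ is unbounded on
$\Om\cap\{|t|\leq R+1\}$ for every global solution~$u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $\zeta:=(y,s)$ and $v:=K(\cdot\,;\zeta)$, and
take $\Phi$ from Lemma~\ref{L.test} with $U=\inte\Om$. Every global
solution $u$ satisfies $\int u\,L^*\Phi=0$, so \eqref{repr} gives
\[
\int(u-v)\,L^*\Phi=\Phi(\zeta)\neq0\,.
\]
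Therefore $v$ is not a uniform limit of global solutions on the
compact set $\supp L^*\Phi\subset\Om$.

For the second part, let $\zeta_j:=(y_j,s_j)$. Lemma~\ref{L.test}
provides functions $\Phi_j$ with $\Phi_j(\zeta_j)\neq0$ and
\[
\supp L^*\Phi_j\subset(\Om\cup Q_{R+1})\cap\{|t|\leq R+1\}\,.
\]
Passing to a subsequence, we may assume that $|y_j|>j+R+1$ and that
$\zeta_k\notin\supp\Phi_j$ for $k>j$. Choose constants $c_j$
inductively so that
\[
\Big|\sum_{k\leq j}c_k\Phi_j(\zeta_k)\Big|\geq j\,\|L^*\Phi_j\|_{L^1}\,.
\]
The norm on the right is nonzero by \eqref{repr}. Since
$\zeta_k\notin Q_k$, Theorem~\ref{T.unif} gives global solutions $w_k$
with $|c_kK(\cdot\,;\zeta_k)-w_k|<2^{-k}$ on $Q_k$. The function
\[
v:=\sum_{k\geq1}\big(c_kK(\cdot\,;\zeta_k)-w_k\big)
\]
is then a solution outside the closed discrete set $\{\zeta_k\}$,
which does not meet $\Om\cup Q_{R+1}$. The tails of the series
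converge uniformly on compact sets, so for any global solution $u$ we
can integrate term by term to obtain
\[
\int(u-v)\,L^*\Phi_j=\sum_{k\leq j}c_k\Phi_j(\zeta_k)\,.
\]
Hence $\sup|u-v|\geq j$ on $\supp L^*\Phi_j$. As $u-v$ is bounded on
$Q_{R+1}$, it must be unbounded on $\Om\cap\{|t|\leq R+1\}$.
\end{proof}

\subsection*{Regular sets}
Sufficiency is Theorem~\ref{T.unif}. For necessity, let $s$ be one of
the times in the definition of regularity, and put
$W:=(\inte\Om)(s)$. Let $V\subset\Rn$ be a bounded open set and
$y\in V$. We claim that there is a diffeomorphism $\phi$ of $\Rn$ with
\begin{equation}\label{push}
\sup|\phi-{\rm id}|<1\,,\qquad y\in\phi(V)\,,\qquad
\phi(\pd V\cap\Om(s))\subset W\,.
\end{equation}
Indeed, cover the compact set $\pd V\cap\pd W$ by finitely many sets
$\{\chi_i>\frac12\}$, where $\chi_i\geq0$ is smooth and compactly
supported in a region in which $W$ lies above a continuous graph in
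some direction $\xi_i$. For small $\tau>0$, the map
$x\mapsto x+\tau\chi_i(x)\xi_i$ is a diffeomorphism. It sends $W$ into
$W$, $\ov W$ into $\ov W$, and $\ov W\cap\{\chi_i>0\}$ into $W$. Since
$\Om(s)=\ov W$, the composition of these maps satisfies \eqref{push}
when $\tau$ is small enough.

If (A1) fails, then $\Om^\cc(t)$ has a bounded component for all $t$
in some interval, and therefore for a time $s$ as above. Let $V$ be
such a component and $y\in V$. Since $\pd V\subset\Om(s)$, the first
part of Lemma~\ref{L.obs} applies to $D:=\phi(V)$.

If (A2) fails for some $R$, then for each integer $j>R$ there is a
subinterval of $[-R,R]$ on which $\Om^\cc(t)\setminus\ov B_R$ has a
bounded component not contained in $B_j$. Choose in it a time $s_j$ as
above, such a component $V_j$, and $y_j\in V_j$ with $|y_j|\geq j$. We
have $\pd V_j\subset\Om(s_j)\cup\ov B_R$. If $\phi_j$ is the
corresponding diffeomorphism \eqref{push}, the boundary of
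$D_j:=\phi_j(V_j)$ lies in $(\inte\Om)(s_j)\cup B_{R+1}$. The second
part of Lemma~\ref{L.obs} then applies. This proves the first
assertion of the theorem.

\subsection*{Arbitrary closed sets}
Suppose that $\Om^\cc(s)$ has a bounded component $V$ for some $s$,
and let $y\in V$. By Lemma~\ref{L.obs} with $D=V$, no closed
neighborhood of $\Om$ that omits $(y,s)$ is an approximation set.
Similarly, if the all-times version of (A2) fails for some $R$, there
are $|s_j|\leq R$, bounded components $V_j$ of
$\Om^\cc(s_j)\setminus\ov B_R$ and $y_j\in V_j$ with
$|y_j|\to\infty$. The complement of $\{(y_j,s_j)\}_j$ is an open
neighborhood of $\Om$. By Lemma~\ref{L.obs} with $D_j=V_j$, no closed
neighborhood of $\Om$ inside it is an approximation set.

Conversely, assume that both conditions hold for all times, so that
$O_m\subset G_m$ by Lemma~\ref{L.adm}. Let $U\supset\Om$ be open.
Write $U^\cc=\bigcup_{m\geq0}C_m$ with $C_m\subset O_m$ compact, and
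put $S_0:=C_0$. Suppose that a compact set $S_m\subset O_m$ has been
defined. As in the proof of Lemma~\ref{L.step}, we can cover it by
finitely many bounded open cylinders $D\times I$ whose closures avoid
$\Om\cup Q_m$, where each $D$ is connected and contains a point $y_D$
with $|y_D|>R_{m+1}$. Let $N_m$ be the union of these cylinders. Let
$S_{m+1}\subset O_{m+1}$ be the union of $C_{m+1}$ and the segments
$\{y_D\}\times\ov I$.

Since $N_m\cap Q_m=\emptyset$, the family $\{N_m\}$ is locally finite.
Hence $\Om':=(\bigcup_mN_m)^\cc$ is a closed neighborhood of $\Om$
contained in $U$. Any point of $N_m(t)$ can be joined within $N_m(t)$
to a point of $S_{m+1}(t)\subset N_{m+1}(t)$. Iterating, we see that
it lies in an unbounded connected subset of $(\Om'\cup Q_m)^\cc(t)$.
This gives (A1) for $\Om'$. It also gives (A2): if $|t|\leq R\leq m$,
the bounded components of $(\Om')^\cc(t)\setminus\ov B_R$ lie in the
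slice of the bounded set $N_0\cup\dots\cup N_{m-1}$. By
Theorem~\ref{T.unif}, $\Om'$ is an approximation set. \qed

\begin{proof}[Proof of Corollary~\ref{C.quadric}]
The set $\Om$ has smooth boundary, so it is regular, and it is enough
to check that (A2) fails for $R=1$. The set
$\Om^\cc(t)\cap\{x_n=0\}$ is contained in $B_1$. Therefore, for
$0<t<\frac12$, the bounded set
$(\Om^\cc(t)\setminus\ov B_1)\cap\{x_n>0\}$ is a union of components
of $\Om^\cc(t)\setminus\ov B_1$. It contains the point
$(0,\dots,0,\frac1{2t})$, which is outside $B_{R'}$ for all
$0<t<\frac1{2R'}$.
\end{proof}

\section{Proof of Theorem~\ref{T.rate}}\label{S.rate}

We shall use the following fact, which is a consequence of the
Mayer--Vietoris sequence and of $H_1(\Rn)=0$:
\begin{itemize}
\item[$(*)$] If neither of two disjoint closed subsets of $\Rn$
separates two given points, then their union does not separate them.
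\end{itemize}

\begin{lemma}\label{L.top}
Let $\Om$ satisfy {\rm(A1)} and {\rm(A3)}, and let $R,R'$ be as in
{\rm(A3)}. For $|t|\leq R$, the slice $\Om(t)$ is the disjoint union
of a compact set $X_1\subset B_{R'}$ and a closed set $X_2$ that does
not meet $\ov B_R$. Moreover, $\Om$ satisfies {\rm(A2)}.
\end{lemma}

\begin{proof}
No connected subset of the compact set $X:=\Om(t)\cap\ov B_{R'}$ meets
both $\ov B_R$ and $\pd B_{R'}$. By the cut wire
theorem~\cite[Theorem~5.2]{Nadler}, $X$ splits into disjoint compact
sets $X_1\supset X\cap\ov B_R$ and $X_2'\supset X\cap\pd B_{R'}$. We
take $X_2:=X_2'\cup(\Om(t)\setminus B_{R'})$.

Now let $t\in[-R,R]$ be one of the times in (A1), and let
$y\in\Om^\cc(t)$ with $|y|\geq R'$. The component of $y$ in
$\Om^\cc(t)$ contains points $y'$ of arbitrarily large norm, which are
not separated from $y$ by $X_2$. When $|y'|\geq R'$, they are not
separated from $y$ by $X_1\cup\ov B_R\subset B_{R'}$ either, because
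$n\geq2$. By $(*)$, the component of $y$ in
$\Om^\cc(t)\setminus\ov B_R$ is unbounded. This is (A2).
\end{proof}

In particular, $\Om$ has an admissible sequence, which we fix. The key
point is that the correction $g$ of Lemma~\ref{L.step} can now be
supported in a compact set that does not depend on~$\ep$.

\begin{lemma}\label{L.cstep}
Let $\Om$ satisfy {\rm(A1)} and {\rm(A3)}, and let
$f\in\cC^r_c(O_m)$. There is a compact set $Z$ such that, for every
$\ep>0$, some $g\in\cC^{r+2}_c(\RRt)$ satisfies
\[
\supp g\subset Z\,,\qquad\|g\|_{r+2,\Om\cup Q_m}<\ep\,,\qquad
f-Lg\in\cC^r_c(O_{m+1})\,.
\]
\end{lemma}

\begin{proof}
By \eqref{prod}, multiplication by $e^{\la t}$ is bounded on functions
supported in a fixed compact set. We may therefore assume $c\leq0$, as
in Section~\ref{S.unif}.

Take $R>R_{m+1}$ with $\supp f\subset Q_R$. For each $|s|\leq R$,
split $\Om(s)$ as in Lemma~\ref{L.top}, and choose
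$\psi\in C^\infty_c(\Rn)$ equal to $1$ near $X_1\cup\ov B_R$ and to
$0$ near $X_2$. There is then a bounded open interval $I\ni s$ with
\begin{equation}\label{collar}
\supp\nabla\psi\times\ov I\subset\Om^\cc\setminus(\ov B_R\times\RR)
\subset O_{m+1}\,.
\end{equation}
By a finite partition of unity in time, we may assume that
$\supp f\subset\ov B_R\times J$, where $J$ is a compact subinterval of
one such interval $I$. Pick open intervals $I_-$ and $I_+$ whose
closures lie in the left and right components of $I\setminus J$,
respectively, and let $I_0$ be the closed interval between them.

The set
$\Om':=\Om\cup\big(\Rn\times(\ov I_-\cup\ov I_+)\big)$ is closed and
does not meet $\supp f$. Its sets $O_m$ and $G_m$ are obtained from
those of $\Om$ by removing the two closed slabs, so the same sequence
is admissible for it. Given $\eta>0$, Lemma~\ref{L.step} yields $g_0$
with
\[
\|g_0\|_{r+2,\Om'\cup Q_m}<\eta\,,\qquad
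f':=f-Lg_0\in C^\infty_c(O_{m+1}\setminus\Om')\,.
\]
In particular, $g_0$ is a solution in the slabs $\Rn\times I_\pm$, and
it is bounded there by $\eta$.

Let $B\supset\supp\psi$ be a ball, and define $g_1$ on $B\times\RR$ as
follows. For $t\in I_0$ it equals $g_0$. For $t\in I_\pm$ it is the
solution given by Lemma~\ref{L.off} that equals $g_0$ on the third
adjacent to $I_0$ and vanishes on the opposite third. For all other
times it is zero. Then
\[
Lg_1=f-1_{I_0}(t)f'\,,
\]
and $1_{I_0}f'$ is smooth because $f'$ vanishes in the slabs. The
function $g:=\psi g_1$ is supported in $Z:=\supp\psi\times\ov I$.
Since $\psi f=f$,
\[
f-Lg=\psi\,1_{I_0}f'-[L,\psi]g_1\,,
\]
which belongs to $\cC^r_c(O_{m+1})$ by \eqref{collar}.

To estimate $g$, let $\theta(t)$ be a smooth function that equals $1$
between the middle thirds of $I_-$ and $I_+$ and vanishes beyond them.
Write
\[
g=\psi\theta g_0+\psi(g_1-\theta g_0)\,.
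\]
By \eqref{prod}, the first term has norm at most $C\eta$ on
$\Om\cup Q_m$. The second is supported in the product of $\supp\psi$
and the two closed middle thirds. In a fixed neighborhood of this set,
$g_0$ and $g_1$ are solutions bounded by $C\eta$. By \eqref{schauder},
the second term has norm at most $C\eta$ on all of $\RRt$. The
constants do not depend on $\eta$, so the lemma follows.
\end{proof}

To prove the theorem, we repeat the induction of Section~\ref{S.unif}
with Lemma~\ref{L.cstep} in place of Lemma~\ref{L.step}. At step $m$,
the compact set $Z$ associated with $h_m$ lies in the interior of some
$Q_{k_m}$. We then choose
\[
\ep:=2^{-m-2}\min\{1,\de_0,\dots,\de_{k_m}\}\,.
\]
Since $g_m$ vanishes outside $Z$, we obtain
\[
\|g_m\|_{r+2,Q_m}<2^{-m-2}\,,\qquad
\|g_m\|_{r+2,\Om\setminus Q_k}<2^{-m-2}\de_k\quad\text{for all }k\geq0\,.
\]
As before, the first bound and \eqref{tele} show that
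$u:=\widetilde v-\sum g_m$ is a global solution. Summing the second
bound over $m$ gives $\|u-v\|_{r+2,\Om\setminus Q_k}<\de_k$. \qed

\begin{remark}
Let $\Om$ be a locally finite union of disjoint compact sets whose
slices have connected complements. Then (A3) is clear. The boundary of
a bounded component of $\Om^\cc(t)$ would meet only finitely many of
these sets, contradicting $(*)$, so (A1) holds as well. Thus
Theorem~\ref{T.rate} contains \cite[Lemma~5.1]{EGP}.
\end{remark}

\section{Proof of Theorem~\ref{T.decay}}\label{S.decay}

By Theorem~\ref{T.unif}, we may assume that $v$ is a global solution.
Take a cylinder $Z=\ov B_R\times[\tau,T]$, with $\tau>0$ and
$R>\ell_0$, whose interior contains $\Om$. By \eqref{schauder}, it is
enough to approximate $v$ uniformly on $Z$ by functions of the form
\[
u(z)=\int K(z;y,0)\,u_0(y)\,dy\,,\qquad u_0\in C^\infty_c(B)\,.
\]
Let $\mu$ be a finite measure on $Z$ that annihilates all of them. By
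the Hahn--Banach theorem, it suffices to show that $\int v\,d\mu=0$.

The function $F(\zeta):=\int K(z;\zeta)\,d\mu(z)$ solves $L^*F=0$ in
$Z^\cc$ and vanishes for $s>T$. By Fubini's theorem, $F(\cdot,0)=0$ in
$B$. Since $Z$ does not meet $\{s=0\}$, Theorem~\ref{T.UC} gives
$F(\cdot,0)=0$ in all of $\Rn$. By \eqref{gauss}, $F$ is bounded on
$\{y_1\geq R+1\}\times[0,T]$, so it vanishes there by
Theorem~\ref{T.BU} and \eqref{flat}. Every slice $Z^\cc(s)$ is
connected, so another application of Theorem~\ref{T.UC} shows that
\[
F=0\qquad\text{in }Z^\cc\cap\{s\geq0\}\,.
\]

Now take $\chi\in C^\infty_c(\Rn\times(0,\infty))$ equal to $1$ near
$Z$. The function $L(\chi v)$ is supported in $Z^\cc\cap\{s>0\}$, so
\eqref{repr} and Fubini's theorem yield
\[
\int v\,d\mu=\int\chi v\,d\mu=-\int F\,L(\chi v)=0\,.
\]
This completes the proof. \qed

\begin{proof}[Proof of Corollary~\ref{C.hot}]
After halving $\de$, we may assume that $\gamma$ is smooth and defined
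on $\RR$. As in~\cite{EGP}, solve $Lv=0$ in the tube
$\{|x-\gamma(t)|<\de,\ 0<t<T_2+1\}$, which is a cylinder in the
coordinates $(x-\gamma(t),t)$. We impose zero lateral values and a
smooth, compactly supported initial datum that is nonnegative and not
identically zero. By the strong maximum principle, $v>0$ in the tube.
Hence there are $\eta>0$ and $0<\rho<\de$ such that, for
$t\in[T_1,T_2]$,
\[
v(\gamma(t),t)\geq3\eta\,,\qquad
v(x,t)\leq\eta\quad\text{if }|x-\gamma(t)|=\rho\,.
\]
Theorem~\ref{T.decay} gives $u_0\in C^\infty_c(B)$ such that
$|u-v|<\eta$ on $\{|x-\gamma(t)|\leq\rho,\ T_1\leq t\leq T_2\}$. For
each $t\in[T_1,T_2]$, the maximum of $u(\cdot,t)$ over the closed ball
of radius $\rho$ about $\gamma(t)$ is then attained in its interior.
\end{proof}

\appendix
\section{The exponential weight cannot be omitted}\label{S.app}

Write $x=(x',x_n)$ and let
\[
L:=-\pd_t+\Delta+\tanh t\,,\qquad D:=\{|x'|<1,\ x_n>-1\}\,,\qquad
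\Om:=\big(D\times(-1,1)\big)^\cc\,.
\]
The set $\Om$ satisfies (A1) and (A2) for all times. The solutions of
$Lw=0$ are the products of $\cosh t$ and caloric functions. Let $K_0$
be the heat kernel with pole at the origin, and $v:=K_0\cosh t$. We
show that \emph{$u-v$ is unbounded on $\Om$ for every global solution
$u$}. The same example shows that, for the heat equation, (A3) cannot
be replaced by (A2) in Theorem~\ref{T.rate}.

Suppose that $u-v$ is bounded on $\Om$. Then $h:=(v-u)/\cosh t$ is
caloric away from the origin, and $|h|\leq Me^{-|t|}$ on $\Om$. By the
maximum principle, $h=0$ for $t\leq-1$. In any half-space
$\{x\cdot\xi>a\}$ disjoint from $D$, with $|\xi|=1$, we can compare $h$
with the caloric function $Me^{k^2(t+1)-k(x\cdot\xi-a)}$. Since $D$ is
convex, $h_1:=h(\cdot,1)$ satisfies
\[
|h_1(x)|\leq Me^{2k^2-k\dist(x,D)}\qquad\text{for all }k>0\,.
\]
Therefore the Fourier--Laplace transform $\widehat h_1(\xi-i\eta)$ is
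holomorphic in the tube $\{\eta_n>0\}$. It is $O(1/\eta_n)$ for bounded
$\eta$, and its boundary value is the tempered distribution
$\widehat h_1$.

On the other hand, $\|e^{t\Delta}h_1\|_{L^\infty}\leq Me^{-t}$ for
$t\geq0$. If $\widehat\varphi\in C^\infty_c(B_\rho)$ with $\rho<1$,
then $\|e^{-t\Delta}\varphi\|_{L^1}\leq C(1+t)^Ne^{\rho^2t}$ for some
$N$, and so
\[
\langle h_1,\varphi\rangle
=\langle e^{t\Delta}h_1,e^{-t\Delta}\varphi\rangle\to0
\qquad\text{as }t\to\infty\,.
\]
Thus $\widehat h_1=0$ in $B_1$. A holomorphic function of temperate
growth in a tube vanishes if its boundary value vanishes on an open
set~\cite[Theorem~3.1.15]{Hormander}, so $h_1=0$.

Theorem~\ref{T.BU}, applied to $h(x,1-t)$, now gives $h=0$ in
$\{x_1>1\}\times[-1,1]$. By Theorem~\ref{T.UC}, $h=0$ for
$0<|t|<1$. Hence $K_0=u/\cosh t$ for these times, which is impossible
because $K_0$ is unbounded near the origin.

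\end{document}
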